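\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\Qbar{\overline{\Q}}
\def\Gal{\mathrm{Gal}}
\def\Aut{\mathrm{Aut}}
\def\Res{\mathrm{Res}}
\def\bmu{\boldsymbol\mu}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Polarizations on abelian varieties: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

For a field $F$ of characteristic zero and a prime $\ell$, put
$F^{(\ell)}=F(\bmu_{\ell^\infty})$. This note gives a short proof, by an
explicit construction, of the following theorem of Silverberg and Zarhin
\cite{SZ}, and of their stronger version for invertible sheaves
(Theorem \ref{eulerthm} below).

\begin{thm}
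\label{thm1}
Given a number field $F$ and an integer $r\ge1$, one can find an abelian
variety $A$ over $F$ such that:
\begin{enumerate}
\item[(a)] $r$ divides $\deg(\lambda)$ whenever $\lambda$ is an
$F$-polarization on a member of the $F$-isogeny class of $A$;
\item[(b)] for each prime power $\ell^a$ dividing $r$, the number
$\ell^{2a}$ divides $\deg(\lambda)$ whenever $\lambda$ is an
$F^{(\ell)}$-polarization on a member of the $F^{(\ell)}$-isogeny class
of $A$.
\end{enumerate}
\end{thm}

Both theorems follow from Theorem \ref{mainthm}, which concerns the variety
$$A=\ker(\Res_{K/\Q}J\longrightarrow J),\qquad
J=\mathrm{Jac}(y^2=qx^p+1),$$
for primes $p$ and $q$ and a suitable number field $K$. It gives somewhat
more than is needed: $A$ is defined over $\Q$, and the divisibility holds
for every isogeny from a member of the class to its dual, symmetric or not.

Nothing like Theorem \ref{thm1} holds over an algebraically closed field,
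where a principal polarization can always be reached by an isogeny
(\cite{Mumford}, \S23). Howe \cite{howetrans} showed that this can be
impossible over a finite field. For an odd prime $\ell$, classes in which
$\ell^2$ divides all polarization degrees were first found by Silverberg and
Zarhin \cite{sympl} in positive characteristic. Howe \cite{Howe} then found
such classes over number fields, using the kernel of the trace on a Weil
restriction of an elliptic curve.

The only earlier proof of Theorem \ref{thm1} that we know is the one in
\cite{SZ}. From it we keep the plan of twisting a power of an abelian variety
with large simple $\ell$-torsion by the standard representation of $S_n$.
In \cite{SZ} that abelian variety is itself a twist, by a second symmetric
group, of a power of an elliptic curve with large Galois image. Producing it
takes the division fields of the generic elliptic curve, Hilbert's
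irreducibility theorem, and separate arguments for $\ell=2$ and $\ell=3$.
Frattini subgroups of $\ell$-adic Lie groups are used to make the twists
independent, and the invariant pairings have to be classified.

None of these steps occurs here. Inertia at $p$ and $q$ shows that
$J[\ell]$ is simple for all $\ell\ne p,q$ at once. The twist is independent
of $J$ because a transposition equals its own $p$-th power. Finally, the
Galois-stable lattices form a chain whose steps alternate between two
different sizes, so that none of them is self-dual, whatever the invariant
pairing may be.

Three of the arguments below adapt known ones. Trapping a lattice between the
root and weight lattices goes back to Craig \cite{Craig} (see also
\cite{Feit} and Lemma 3.6 of \cite{SZ}). Lemma \ref{polylem} is a variant of
the classical construction of polynomials with group $S_n$
(\cite{vdW}, \S61). Anni and Dokchitser (\cite{AD}, Prop.~3.1) obtain
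irreducibility for hyperelliptic Jacobians by letting Frobenius permute the
eigenlines of inertia; in Proposition \ref{jacprop} a second inertia group
does the permuting.

\section{Notation}

All number fields lie in a fixed $\Qbar$, and $G_L=\Gal(\Qbar/L)$ for a
subfield $L\subseteq\Qbar$. An \emph{inertia element at} a prime $q$ is an
element of the inertia group in $G_\Q$ of some place of $\Qbar$ above $q$.
Thus $L$ is unramified at $q$ exactly when $G_L$ contains all such elements.

By a lattice we mean a $\Z_\ell$-lattice of full rank in a finite-dimensional
$\Q_\ell$-vector space $V$. Given a non-degenerate bilinear form $e$ on $V$,
the dual of a lattice $\Lambda$ is
$\Lambda^*=\{y\in V\mid e(\Lambda,y)\subseteq\Z_\ell\}$. Passing to duals
reverses inclusions and preserves indices.

For an abelian variety $X$ over $L\subseteq\Qbar$, we write $X^*$ for its
dual, $\bar X$ for its base change to $\Qbar$, $X[\ell]$ for its
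$\ell$-torsion, $T_\ell(X)$ for its Tate module, and $V_\ell(X)$ for
$T_\ell(X)\otimes\Q_\ell$. We use the following standard facts.
\begin{enumerate}
\item[(A)] The Weil pairing
$e_\ell:T_\ell(X)\times T_\ell(X^*)\to\Z_\ell(1)$ is perfect and
$G_L$-equivariant. An $L$-isogeny $\phi:X\to X'$ embeds $T_\ell(X)$
equivariantly in $T_\ell(X')$, with index the $\ell$-part of $\deg(\phi)$
(\cite{Mumford}, \S\S18--20).
\item[(B)] The characteristic polynomial on $T_\ell(X)$ of an endomorphism
of $\bar X$ has coefficients in $\Z$ (\cite{Mumford}, \S19, Thm.~4).
\item[(C)] If $L=\Q$ and $X$ has good reduction at $q\ne\ell$, then inertia
elements at $q$ act trivially on $T_\ell(X)$ (\cite{ST}, Thm.~1).
\item[(D)] For an invertible sheaf $\mathcal L$ on $\bar X$, with associated
map $\phi_{\mathcal L}:\bar X\to\bar X^*$, one has
$\chi(\mathcal L)^2=\deg(\phi_{\mathcal L})$ if $\phi_{\mathcal L}$ is an
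isogeny, and $\chi(\mathcal L)=0$ otherwise (\cite{Mumford}, \S16).
\end{enumerate}

\section{Algebra}
\label{algsect}

Let $\ell$ be a prime, and let $n>3$ be an integer divisible by $\ell$ but not
by $\ell^2$. Let a group $N$ act linearly on a free $\Z_\ell$-module $S$ of
finite rank, and assume that the $N$-module $S/\ell S$ is simple. Put
$c=\#(S/\ell S)$ and $W=S\otimes\Q_\ell$. Then $N\times S_n$ acts on
$$V=\{x\in W^n\mid x_1+\cdots+x_n=0\},$$
with $N$ acting diagonally and $S_n$ permuting the coordinates. It preserves
the lattices
$$Q=V\cap S^n,\qquad P=\{x\in V\mid x_i-x_j\in S\text{ for all }i,j\}.$$

\begin{lem}
\label{chainlem}
The $(N\times S_n)$-stable lattices in $V$ are the terms of the chain
$$\cdots\subset\ell Q\subset\ell P\subset Q\subset P\subset
\ell^{-1}Q\subset\cdots,$$
in which $[P:Q]=c$ and $[Q:\ell P]=c^{n-2}$.
\end{lem}

\begin{proof}
For $x\in P$ we have $nx_1=\sum_j(x_1-x_j)\in S$. Hence $x\mapsto x_1$ gives a
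map of $N$-modules $P\to n^{-1}S/S=\ell^{-1}S/S$. Its kernel is $Q$, and it is
onto because $(w,\ldots,w,(1-n)w)\in P$ for $w\in n^{-1}S$. So $P/Q$ is a
simple $N$-module of order $c$, and $\ell P\subseteq Q$. As
$[P:\ell P]=c^{n-1}$, we get $[Q:\ell P]=c^{n-2}$.

Let $\Lambda$ be a stable lattice. Then $S'=\{x_1-x_2\mid x\in\Lambda\}$ is an
$N$-stable lattice in $W$. Scale $\Lambda$ by a power of $\ell$ so that
$S'\subseteq S$ and $S'\not\subseteq\ell S$. Then $S'$ maps onto the simple
module $S/\ell S$, so $S'=S$ by Nakayama's lemma. Permuting the coordinates
gives $\Lambda\subseteq P$. On the other hand, the identity
$$x-(1\,2)x=(x_1-x_2,\ x_2-x_1,\ 0,\ldots,0)$$
shows that $(w,-w,0,\ldots,0)\in\Lambda$ for all $w\in S$. These vectors and
their permutations generate $Q$. Thus $Q\subseteq\Lambda\subseteq P$, and
$\Lambda$ is $Q$ or $P$ because $P/Q$ is simple.
\end{proof}

\begin{thm}
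\label{latthm}
Let $T$ be an $(N\times S_n)$-stable lattice in $V$, and let $e$ be a
non-degenerate $(N\times S_n)$-invariant bilinear form on $V$ with
$e(T,T)\subseteq\Z_\ell$. Then $c$ divides $[T^*:T]$.
\end{thm}

\begin{proof}
Duals of stable lattices are stable. So $T\subseteq T^*$ are terms of the
chain in Lemma \ref{chainlem}, and it is enough to show that they differ.
One neighbor $\Lambda$ of $T$ in the chain is at index $c$ from $T$. If
$T^*=T$, then $\Lambda^*$ is a term on the opposite side of $T$, also at index
$c$. But the first step on that side has index $c^{n-2}>c$.
\end{proof}

The next lemma supplies the field $K$.

\begin{lem}
\label{polylem}
For every integer $n>3$ and prime $q>n$ there is a number field $K$ of degree
$n$ with the following property:
\begin{enumerate}
\item[$(*)$] every transposition of the $n$ embeddings $K\to\Qbar$ is induced
by an inertia element at $q$.
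\end{enumerate}
\end{lem}

\begin{proof}
By the Chinese remainder theorem there is a monic $f\in\Z[t]$ of degree $n$
that is irreducible modulo $2$, is $t$ times an irreducible polynomial modulo
$3$, and satisfies
$$f\equiv(t^2-q)(t-1)(t-2)\cdots(t-(n-2))\pmod{q^2}.$$
Let $K$ be generated by a root of $f$. Frobenius elements at $2$ and $3$ act
on the roots as an $n$-cycle and an $(n-1)$-cycle, so $G_\Q$ acts doubly
transitively. By Hensel's lemma, $f=h\cdot\prod_{i=1}^{n-2}(t-u_i)$ in
$\Z_q[t]$, with $u_i\in\Z_q^\times$ and $h\equiv t^2\pmod q$. The monic
quadratic $h$ is Eisenstein, since $q^2\nmid f(0)$. Hence some inertia element
at $q$ swaps two roots of $f$ and fixes the rest. Its conjugates induce all
the transpositions.
\end{proof}

\section{Hyperelliptic Jacobians}
\label{jacsect}

Let $p$ and $q$ be distinct odd primes. Let $C$ be the smooth projective curve
over $\Q$ with affine equation
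$$y^2=qx^p+1,$$
and let $J$ be its Jacobian, which has dimension $(p-1)/2$.

\begin{prop}
\label{jacprop}
Let $\ell$ be a prime other than $p$ and $q$.
\begin{enumerate}
\item[(a)] If $\sigma$ is an inertia element at $q$, then $\sigma^p$ acts
trivially on $T_\ell(J)$.
\item[(b)] If $L\subseteq\Qbar$ is unramified at $p$ and $q$, then $J[\ell]$
is a simple $G_L$-module.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a primitive $p$-th root of unity $\zeta$ and a $p$-th root $\theta$ of
$q$. Write $\delta$ for the automorphism $(x,y)\mapsto(\zeta x,y)$ of $C$ over
$\Qbar$, and also for the automorphism it induces on $\bar J$. The map
$\psi(x,y)=(\theta x,y)$ is an isomorphism over $\Qbar$ from $C$ to the curve
$C_0:y^2=x^p+1$. Since $q\nmid2p$, the curve $C_0$ and its Jacobian $J_0$ have
good reduction at $q$.

Let $\sigma$ be an inertia element at $q$, with $\sigma(\theta)=\zeta^j\theta$.
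Then $\sigma\psi=\psi\delta^j\sigma$ on $C(\Qbar)$, and therefore on
$T_\ell(J)$. By (C), $\sigma$ is trivial on $T_\ell(J_0)$, so it acts on
$T_\ell(J)$ as $\delta^{-j}$. This proves (a). Because $q$ ramifies in
$\Q(\theta)$, we can choose $\sigma$ with $p\nmid j$. In the situation of (b),
a power of this $\sigma$ is an element of $G_L$ acting as $\delta$.

For $z\in C(\Qbar)$, the divisors $\sum_{i=0}^{p-1}(\delta^iz)$ are the fibers
of $y:C\to\mathbf P^1$, so they are all linearly equivalent. Thus
$1+\delta+\cdots+\delta^{p-1}=0$ on $\bar J$. As $T_\ell(J)$ has rank $p-1$,
it follows from (B) that the characteristic polynomial of $\delta$ is the
$p$-th cyclotomic polynomial. Therefore
$$J[\ell]\otimes\overline{\F}_\ell=\bigoplus_\omega D_\omega,$$
where $\omega$ runs over the primitive $p$-th roots of unity in
$\overline{\F}_\ell$, and $D_\omega$ is a line on which $\delta$ acts by
$\omega$. A non-zero $G_L$-stable subspace is $\delta$-stable, so it contains
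one of these lines.

Since $\Q(\zeta)$ is totally ramified at $p$, for each $k$ prime to $p$ there
is an inertia element $\tau$ at $p$ with $\tau(\zeta)=\zeta^k$. Then
$\tau\in G_L$ and $\tau\delta=\delta^k\tau$, whence
$\tau D_{\omega^k}=D_\omega$. So $G_L$ permutes the lines transitively, and
the subspace contains all of them. This proves (b).
\end{proof}

\section{The construction}

Let $K$ be a number field of degree $n$. Number its embeddings in $\Qbar$, and
let $\pi:G_\Q\to S_n$ give the Galois action on them. The Weil restriction
$\Res_{K/\Q}J$ of $J\times_\Q K$ becomes $J^n$ over $\Qbar$, and $G_\Q$ acts on
its points by
\begin{equation}
\label{action}
(\sigma x)_{\pi(\sigma)(i)}=\sigma(x_i).
\end{equation}
The trace $x\mapsto x_1+\cdots+x_n$ is therefore defined over $\Q$. Its kernel
$A$ becomes $J^{n-1}$ over $\Qbar$, so $A$ is an abelian variety over $\Q$.

\begin{thm}
\label{mainthm}
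Let $n>3$ be squarefree, let $p$ and $q$ be distinct odd primes not dividing
$n$, and let $K$ be a number field of degree $n$ satisfying $(*)$. Let $A$ be
as above, and let $L\subseteq\Qbar$ be a field unramified at $p$ and $q$.
If $B$ is $L$-isogenous to $A$, then $n^{p-1}$ divides the degree of every
$L$-isogeny $\phi:B\to B^*$.
\end{thm}

\begin{proof}
It suffices to show that $\ell^{p-1}$ divides $\deg(\phi)$ for each prime
$\ell\mid n$. The field $L^{(\ell)}$ is still unramified at $p$ and $q$, so we
may assume $L=L^{(\ell)}$. Put $S=T_\ell(J)$, let $\rho:G_L\to\Aut(S)$ be the
Galois representation, and put $N=\rho(G_L)$. By Proposition \ref{jacprop}(b)
we are in the setting of \S\ref{algsect}, with $c=\ell^{p-1}$ and
$V=V_\ell(A)$. By \eqref{action}, $G_L$ acts on $V$ through
$$(\rho,\pi):G_L\to N\times S_n.$$

This map is onto. Indeed, by $(*)$ each transposition $s$ equals $\pi(\sigma)$
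for an inertia element $\sigma$ at $q$, and $\sigma\in G_L$. Since $p$ is odd,
Proposition \ref{jacprop}(a) shows that $\sigma^p$ maps to $(1,s)$. So the
image contains $1\times S_n$, and it projects onto $N$ by definition.

An $L$-isogeny $B\to A$ identifies $T=T_\ell(B)$ with a $G_L$-stable lattice
in $V$. Fix an isomorphism $\Z_\ell(1)\cong\Z_\ell$ and put
$e(x,y)=e_\ell(x,\phi y)$. This form is non-degenerate, is integral on $T$,
and is $G_L$-invariant because $L=L^{(\ell)}$. By the surjectivity just
proved, $N\times S_n$ preserves both $T$ and $e$, so $\ell^{p-1}$ divides
$[T^*:T]$ by Theorem \ref{latthm}. By (A) we have
$T^*=\phi^{-1}T_\ell(B^*)$, and $[T^*:T]$ is the $\ell$-part of $\deg(\phi)$.
\end{proof}

\begin{rem}
The number $n^{p-1}$ is best possible. The product principal polarization on
$\Res_{K/\Q}J$ restricts to a $\Q$-polarization on $A$. On
$\bar A\cong\bar J^{n-1}$ this is given by the Gram matrix of the root lattice
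of type $A_{n-1}$, whose determinant is $n$. Its degree is thus
$n^{2\dim J}=n^{p-1}$.
\end{rem}

\begin{ex}
The polynomial $t^6-t-1$ has Galois group $S_6$ \cite{Osada} and discriminant
$67\cdot743$. Inertia at $67$ therefore acts through a transposition, and the
field $K$ generated by a root satisfies $(*)$ with $q=67$. From the curve
$y^2=67x^5+1$ we obtain a $10$-dimensional isogeny class over $\Q$ in which
$6^4$ divides the degree of every polarization.
\end{ex}

\section{Application}

\begin{thm}[\cite{SZ}, Thm.~6.1]
\label{eulerthm}
Given a number field $F$ and an integer $r\ge1$, one can find an abelian
variety $A$ over $F$ such that:
\begin{enumerate}
\item[(a)] $r$ divides $\chi(\mathcal L)$ for every $B$ in the $F$-isogeny
class of $A$ and every invertible sheaf $\mathcal L$ on $\bar B$ with
$\phi_{\mathcal L}$ defined over $F$;
\item[(b)] each prime power $\ell^a$ dividing $r$ divides $\chi(\mathcal L)$
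for every $B$ in the $F^{(\ell)}$-isogeny class of $A$ and every invertible
sheaf $\mathcal L$ on $\bar B$ with $\phi_{\mathcal L}$ defined over
$F^{(\ell)}$.
\end{enumerate}
\end{thm}

\begin{proof}
Take for $n$ the largest squarefree divisor of $6r$. Choose distinct primes
$p,q>n$ that are unramified in $F$, with $p$ so large that $r$ divides
$n^{(p-1)/2}$. Take $K$ from Lemma \ref{polylem}, and regard the variety $A$
of Theorem \ref{mainthm} as a variety over $F$.

For (a) put $L=F$. For (b), where we may assume $a\ge1$ and hence $\ell\mid n$,
put $L=F^{(\ell)}$. In both cases $L$ is unramified at $p$ and $q$. By (D) and
Theorem \ref{mainthm}, either $\chi(\mathcal L)=0$, or
$\chi(\mathcal L)^2=\deg(\phi_{\mathcal L})$ is divisible by $n^{p-1}$. So
$\chi(\mathcal L)$ is divisible by $n^{(p-1)/2}$, and hence by $r$.
\end{proof}

A polarization has the form $\phi_{\mathcal L}$ with $\mathcal L$ ample, and
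its degree is $\chi(\mathcal L)^2$. Theorem \ref{thm1} follows.

\end{document}
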